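\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\woff}{\|w_{\Omega^c}\|_1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp Sample Complexity for Phaseless Compressed Sensing via Linear Programming from a Weak Anchor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
SparsePhaseMax is a linear program that recovers a $k$-sparse vector in $\R^n$ from Gaussian magnitude measurements, given an anchor vector having correlation $\alpha$ with it. Hand and Voroninski proved that $O(\alpha^{-7}k\log\frac nk)$ measurements suffice. We show that the worst-case sample complexity has order $\alpha^{-1}s\log\frac{en}{s}$, where $s=\min\{n,k/\alpha^2\}$, for all $k\ge2$ and all $\alpha\in(0,1]$. When $k$ and $n/s$ grow, the optimally tuned program has a sharp threshold at
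$2\pi k\log(\alpha^2n/k)/(\arcsin\alpha-\alpha\sqrt{1-\alpha^2})$.
If the anchor is independent of the measurements, one screening step lowers the requirement to $O(s\log\frac{en}{s})$. We prove a matching lower bound for low-degree polynomials when $n\ge k^{2+\epsilon}$ and $k^{-1/2}\le\alpha\le1/3$.
\end{abstract}

\section{Introduction}

A $k$-sparse vector in $\R^n$ can be recovered by linear programming from about $k\log\frac nk$ random linear measurements. When only the magnitudes of the measurements are recorded, the known efficient methods reach this rate for general sparse signals only if they are handed a vector that correlates with the signal. Such a vector is hard to find, so it matters how little correlation is enough and what a weak correlation costs in measurements. This paper determines that cost.

Throughout, $x_0\in\R^n$ is nonzero and has at most $k$ nonzero entries, the vectors $a_1,\dots,a_m\sim\mathcal N(0,I_n)$ are independent, and we observe $y_i=|\ip{a_i}{x_0}|$. For $0<\alpha\le1$, an \emph{$\alpha$-anchor} is a unit vector $\phi$ with $\ip{\phi}{x_0}\ge\alpha\|x_0\|_2$. Hand and Voroninski \cite{HV} introduced the linear program SparsePhaseMax:
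\begin{equation}\label{spm}
\begin{array}{ll}
\max & \ip{\phi}{x}-\lambda\|x\|_1\\[.4em]
\text{s.t.} & -y_i\le\ip{a_i}{x}\le y_i,\quad i=1,\dots,m.
\end{array}
\end{equation}
They proved that it recovers $x_0$ with high probability if $k<\alpha^2n/49$, $m\ge C\alpha^{-7}k\log\frac nk$, and $\lambda\sqrt k$ lies between $\alpha/2$ and $3\alpha/4$.

Our results are expressed through the effective sparsity
\[
s=\min\{n,\;k/\alpha^2\}.
\]
The letters $C,c,C_1,c_1$ denote positive universal constants, whose values may change between occurrences. We say that \eqref{spm} \emph{fails for all $\lambda$} if there is no $\lambda\ge0$ for which $x_0$ or $-x_0$ is a maximizer. The first theorem gives the order of the sample complexity over the whole range of parameters.

\begin{theorem}\label{thm:order}
Let $1\le k\le n$ and $0<\alpha\le1$.
\begin{enumerate}
\item[(a)] Fix $x_0$ and let $m\ge C_1\alpha^{-1}s\log\frac{en}{s}$. With probability at least $1-Ce^{-c\alpha m}$, the vector $x_0$ is the unique maximizer of \eqref{spm} simultaneously for every $\alpha$-anchor $\phi$ and every $\lambda$ with $\frac\alpha2\le\lambda\sqrt k\le\frac{3\alpha}4$.
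\item[(b)] Let $k\ge2$ and $n\ge4$. There are a fixed $k$-sparse $x_0$ and a fixed $\alpha$-anchor $\phi$ such that, if $m\le c_1\alpha^{-1}s\log\frac{en}{s}$, then \eqref{spm} fails for all $\lambda$ with probability at least $1-Ce^{-cs\log(en/s)}$.
\end{enumerate}
\end{theorem}

The sample complexity is therefore of order $\alpha^{-3}k\log(e\alpha^2n/k)$ when $k\le\alpha^2n$, and of order $n/\alpha$ otherwise. In the sparse limit we can also identify the constant, for every value of $\alpha$. Set
\[
M=\frac{2\pi\,k\log(\alpha^2n/k)}{\arcsin\alpha-\alpha\sqrt{1-\alpha^2}}.
\]

\begin{theorem}\label{thm:sharp}
Fix $0<\epsilon<1$. Let $k\to\infty$ and $\alpha^2n/k\to\infty$, where $\alpha\in(0,1]$ may vary with $n$.
\begin{enumerate}
\item[(a)] Let $m\ge(1+\epsilon)M$ and fix $x_0$. With probability tending to one, for every $\alpha$-anchor there is a $\lambda>0$ for which $x_0$ is the unique maximizer of \eqref{spm}. If $\alpha\to0$, the single choice $\lambda=\frac{2\alpha}{3\sqrt k}$ works for all $\alpha$-anchors.
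\item[(b)] Let $m\le(1-\epsilon)M$. There are a fixed $k$-sparse $x_0$ and a fixed $\alpha$-anchor for which \eqref{spm} fails for all $\lambda$ with probability tending to one.
\end{enumerate}
\end{theorem}

As $\alpha\to0$ we have $M\sim3\pi\alpha^{-3}k\log(\alpha^2n/k)$. At $\alpha=1$ we have $M=4k\log\frac nk$, which is twice the threshold of basis pursuit from linear measurements \cite{DT}.

No choice of $\lambda$ avoids the exponent $3$, but a better use of the anchor does. Put $m'=\lfloor m/2\rfloor$ and
\[
Y=\frac{\pi}{2m'}\sum_{i=1}^{m'}\sgn(y_{2i}-y_{2i-1})\,a_{2i}a_{2i}^\top .
\]
Let $J$ index the $q=\min\{n,2\lceil s\rceil\}$ entries of $Y\phi$ that are largest in magnitude. The \emph{screened anchor} $\hat\phi$ is a unit eigenvector for the largest eigenvalue of the submatrix $Y_{JJ}$, padded with zeros.

\begin{theorem}\label{thm:screen}
Fix $x_0$ and an $\alpha$-anchor $\phi$, and let $m\ge C_1s\log\frac{en}{s}$. With probability at least $1-Ce^{-ckm/s}$, the program \eqref{spm} with anchor $\hat\phi$ and $\lambda=\frac1{2\sqrt k}$ has a unique maximizer, equal to $x_0$ or $-x_0$.
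\end{theorem}

Since very weak anchors can be guessed, we also obtain a guarantee that needs no anchor.

\begin{corollary}\label{cor:free}
Fix $x_0$ and an integer $1\le\ell\le k$, and put $s_\ell=\min\{n,k^2/\ell\}$. If $m\ge C_1s_\ell\log\frac{en}{s_\ell}$, then $\pm x_0$ can be recovered with probability at least $1-Ce^{-ckm/s_\ell}$ by $n^{O(\ell)}$ runs of the method of Theorem~\ref{thm:screen}. In particular, for $k^2\le n$, polynomial time and $O(k^2\log\frac{en}{k^2})$ measurements suffice.
\end{corollary}

Our last result is evidence that Theorem~\ref{thm:screen} cannot be improved by an efficient method. Let $v$ be any random unit vector whose support is a uniformly random $(k-1)$-subset of $\{2,\dots,n\}$ and which satisfies $\|v\|_\infty\le2/\sqrt k$. Let $P$ be the law of the data $(a_i,y_i)_{i\le m}$ for the signal $x_0=\alpha e_1+\sqrt{1-\alpha^2}\,v$, drawn independently of the $a_i$. Here $e_1$ is an $\alpha$-anchor. Let $Q$ be the law obtained when each $\ip{a_i}{v}$ is replaced by an independent standard normal variable. If $m>k$, then under $Q$ almost surely no $k$-sparse vector fits the data, so any recovery algorithm distinguishes $P$ from $Q$.

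\begin{theorem}\label{thm:lowdeg}
Let $2\le k<\sqrt n$, $0<\alpha\le1/3$ and $L=\log(n/k^2)$. Suppose that
\[
m\le c_1\alpha^{-2}kL\qquad\text{and}\qquad D\le\tfrac14\alpha^2kL .
\]
Let $f$ be a polynomial of degree at most $D$ in the entries $a_{ij}$ with $j\ge2$, whose coefficients are arbitrary square-integrable functions of $(y_i,a_{i1})_{i\le m}$. Then
\[
(\E_Pf-\E_Qf)^2\le\bigl(e^{k/\sqrt n}-1\bigr)\Var_Qf .
\]
\end{theorem}

For $n\ge k^{2+\epsilon}$ and $k^{-1/2}\le\alpha\le1/3$, this bound on $m$ matches Theorem~\ref{thm:screen} up to a factor depending only on $\epsilon$. The degrees it excludes are much larger than $\log n$ once $\alpha^2k\to\infty$. In short, a weak anchor costs SparsePhaseMax a factor $\alpha^{-3}$, screening reduces this to $\alpha^{-2}$, and low-degree tests cannot do better.

\section{Comparison to prior work}

Theorem~\ref{thm:order}(a) has the same setting and the same range of $\lambda$ as the main theorem of \cite{HV}. It lowers the exponent from $7$ to $3$, reduces the logarithm, and removes the restriction on $k$. The failure probability in \cite{HV} is $C\exp(-c\alpha^{-2/5}m^{4/5}k^{1/5})$, and our exponent $\alpha m$ is at least as large, up to a constant, wherever that theorem applies. As in their statement, the signal is fixed in advance. We take from \cite{HV} the observation that a feasible direction at $x_0$ must satisfy one-bit sign constraints.

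The unregularized program PhaseMax is due to Bahmani and Romberg \cite{BR1} and to Goldstein and Studer \cite{GS}. Its exact threshold for an independent anchor was found by Dhifallah, Thrampoulidis and Lu \cite{DTL}. That threshold has order $n/\alpha$, in agreement with our case $s=n$. The anchored regression framework of \cite{BR2} covers sparse signals, with the correlation treated as a constant. The closest work to Theorem~\ref{thm:sharp} is by Salehi, Abbasi and Hassibi \cite{SAH}, who gave a precise asymptotic analysis of regularized PhaseMax when $m$ and $n$ are proportional, and deduced the order $k\log\frac nk$ for sparse signals. Gaussian comparison, the tool of \cite{DTL,SAH}, is also our tool. To our knowledge, the worst case over signals and anchors had not been determined, either in order or in constant.

The exponent $3$ has a counterpart in one-bit compressed sensing. The proof in \cite{HV} uses the error rate $(k/m)^{1/5}$ of Plan and Vershynin \cite{PV} for approximately sparse vectors. Up to logarithms, this rate has since been improved to $(k/m)^{1/3}$ \cite{OR,CY}, which Chen, Mazumdar and Yuan \cite{CMY} showed to be optimal. Inserting the better rate into the argument of \cite{HV} gives $\alpha^{-5}$, up to logarithms. The remaining gain comes from moving each feasible direction to a fixed angle with $-x_0$ before bounding its $\ell_1$ norm. Lemmas~\ref{lem:cell} and~\ref{lem:fail} then find the correct logarithm and constant at that angle.

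Without an anchor, the standard worst-case guarantee in polynomial time is $O(k^2\log n)$ measurements \cite{LV,CLM}. The pattern of our screening step (multiply, select coordinates, take an eigenvector) comes from the initializations in \cite{WR,CLY,XZW}. Those papers obtain bounds of the form $\alpha^{-2}k\log n$ for particular anchors built from large coordinates of the signal. We allow any independent anchor and retain about $2s$ coordinates instead of $k$, which is what replaces $\log n$ by $\log\frac{en}s$. For $\ell=1$, Corollary~\ref{cor:free} improves on $k^2\log n$ by an unbounded factor when $k=n^{1/2-o(1)}$. It parallels known results for sparse PCA \cite{DM,DKWB,Nov}.

Arpino and Venkataramanan \cite{AV} proved a low-degree lower bound of order $k^2$, up to logarithms, for sparse phase retrieval without an anchor. Theorem~\ref{thm:lowdeg} accounts for the anchor and has the matching logarithm. Its Hermite calculation is of the kind used for single-index models in \cite{DPLB}.

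Theorem~\ref{thm:lowdeg} concerns a restricted class of tests and is not a proof of hardness. Indeed, lattice methods can solve noiseless instances with discrete signals \cite{GKZ}, which is why we allow the entries of $v$ to be continuous. We do not settle whether $O(k\log\frac nk)$ measurements suffice in polynomial time without an anchor, a question raised in \cite{HV}. We also leave open the optimality of Theorem~\ref{thm:screen} for $k\ge\sqrt n$, and whether it extends to anchors that depend on the measurements.

\section{Proof}

The analysis of \eqref{spm} rests on one quantity: how far a direction at a given angle from $-x_0$ typically is from being feasible. We compare this with what an $\ell_1$ budget can repair. Both directions of the comparison use the following form of Gordon's inequality \cite{Gor}.

\begin{theorem}[Theorem 3 in \cite{TOH}]\label{thm:gordon}
Let $S\subset\R^d$ and $U\subset\R^m$ be compact, and let $\Psi$ be continuous on $S\times U$. Let $B\in\R^{m\times d}$, $\gamma\in\R^m$ and $G\in\R^d$ have independent standard normal entries. Put
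\begin{align*}
\Phi&=\min_{w\in S}\max_{\mu\in U}\ \ip{\mu}{Bw}+\Psi(w,\mu),\\
\Phi'&=\min_{w\in S}\max_{\mu\in U}\ \|w\|_2\ip{\gamma}{\mu}+\|\mu\|_2\ip{G}{w}+\Psi(w,\mu).
\end{align*}
Then $\mathbb P(\Phi<z)\le2\,\mathbb P(\Phi'\le z)$ for every $z\in\R$. If $S$ and $U$ are convex and $\Psi$ is convex in $w$ and concave in $\mu$, then also $\mathbb P(\Phi>z)\le2\,\mathbb P(\Phi'\ge z)$.
\end{theorem}

We normalize $\|x_0\|_2=1$, write $\Omega$ for the support of $x_0$, and put $\theta=\arcsin\alpha$. Almost surely all $y_i$ are positive. Define
\[
\K=\{h:\ \ip{a_i}{x_0}\ip{a_i}{h}\le0\text{ for all }i\},\qquad
N(h)=\ip{\sgn x_0}{h}+\|h_{\Omega^c}\|_1 .
\]
If $x_0+h$ is feasible, then $h\in\K$. Conversely, if $h\in\K$, then a small step from $x_0$ along $h$ is feasible. Also, $\|x_0+h\|_1\ge\|x_0\|_1+N(h)$, with equality for small $h$. Hence $x_0$ is the unique maximizer of \eqref{spm} if
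\[
\Gamma(h):=\ip\phi h-\lambda N(h)<0\quad\text{for all nonzero }h\in\K,
\]
and it is not a maximizer if $\Gamma(h)>0$ for some $h\in\K$. The point $-x_0$ is never a maximizer, since its objective value is below that of $x_0$.

We always decompose $h=-tx_0+w$ with $w\perp x_0$. Let $B$ have rows
$\sgn\ip{a_i}{x_0}\,(a_i-\ip{a_i}{x_0}x_0)+g_ix_0$, where the $g_i$ are auxiliary independent standard normal variables. Then $B$ is a standard Gaussian matrix independent of $y=(y_i)$, and
\begin{equation}\label{cone}
h\in\K\iff Bw\le ty\quad\text{entrywise}.
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{gain}
\Gamma(h)\le-\eta t+(1+\lambda\sqrt k)\|w\|_2-\lambda\woff,
\end{equation}
where $\eta=\ip\phi{x_0}-\lambda\|x_0\|_1$ lies in $[\alpha-\lambda\sqrt k,\,1]$.

We use the usual soft-thresholding estimate for Gaussian widths \cite{CRPW}. Put
\[
\tau=\sqrt{2\log(n/s)},\qquad
\Delta(G)^2=\|G_\Omega\|_2^2+\sum_{j\notin\Omega}(|G_j|-\tau)_+^2 .
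\]
For all $G,w\in\R^n$,
\begin{equation}\label{width}
|\ip Gw|\le\tau\woff+\Delta(G)\|w\|_2 .
\end{equation}
If $G$ is standard Gaussian, then $\E\Delta(G)^2\le k+ne^{-\tau^2/2}\le2s$. Since $\Delta$ is $1$-Lipschitz,
\begin{equation}\label{delta}
\mathbb P\bigl(\Delta(G)>\sqrt{2s}+z\bigr)\le e^{-z^2/2}\qquad(z\ge0).
\end{equation}

Finally, let
\[
F(\omega)=\frac2\pi\int_0^\omega\sin^2u\,du=\frac{\omega-\sin\omega\cos\omega}{\pi}.
\]
Because $\sin u/u$ decreases on $(0,\pi]$, the ratio $F(\omega)/\omega^3$ decreases there, from $\frac2{3\pi}$ to $\pi^{-3}$. In the setting of Theorem~\ref{thm:sharp} we have $s=k/\alpha^2$ and $MF(\theta)=k\tau^2$.

\begin{lemma}\label{lem:resid}
Let $\gamma\sim\mathcal N(0,I_m)$ be independent of $y$, let $0<\omega<\pi$, and put $Z=\|(\gamma\sin\omega-y\cos\omega)_+\|_2^2$. For $0<\delta<1$,
\[
\mathbb P\bigl(|Z-mF(\omega)|>\delta mF(\omega)\bigr)\le2e^{-c\delta^2\omega m}.
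\]
\end{lemma}

\begin{proof}
Write $(y_i,\gamma_i)=(r\sin\chi,r\cos\chi)$. Then $\chi$ is uniform on $(0,\pi)$ and independent of $r$, and $\E r^{2j}=2^jj!$. The $i$th summand of $Z$ is $X=r^2\sin^2(\omega-\chi)\mathbf 1_{\{\chi<\omega\}}$. Hence $\E X=F(\omega)$ and $\E X^j\le j!\,(2\omega^2)^j\omega$. Bernstein's inequality, with variance parameter $8m\omega^5$ and scale $2\omega^2$, gives the claim because $F(\omega)\ge\omega^3/\pi^3$.
\end{proof}

The next lemma says that a feasible direction making an angle at least $\omega$ with $-x_0$ has a large $\ell_1$ norm off the support.

\begin{lemma}\label{lem:cell}
Let $0<\omega\le\pi/2$, $\rho>0$ and $0<\delta<1/3$. Put $R=\sqrt{mF(\omega)}/\sin\omega$ and suppose that
\[
\tau\rho+\sqrt{2s}\le(1-3\delta)R .
\]
With probability at least $1-Ce^{-c\delta^2\omega m}$, every $h\in\K$ with $w\ne0$ and $t\le\|w\|_2\cot\omega$ satisfies $\woff>\rho\|w\|_2$.
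\end{lemma}

\begin{proof}
Let $S=\{w\perp x_0:\|w\|_2=1,\ \woff\le\rho\}$, which we may assume to be nonempty. Let $U=\{\mu\ge0:\|\mu\|_2=1\}$ and $\Psi=-\ip\mu y\cot\omega$. If the conclusion fails, then by \eqref{cone} some $w\in S$ has $Bw\le y\cot\omega$, and so $\Phi\le0$. On the other hand, outside an event of probability $Ce^{-c\delta^2\omega m}$,
\begin{align*}
\Phi'&\ge\|(\gamma-y\cot\omega)_+\|_2-\tau\rho-\Delta(G)\\
&\ge(1-\delta)R-\tau\rho-\sqrt{2s}-\delta R\\
&\ge\delta R .
\end{align*}
The first line uses \eqref{width} and the choice of $\mu$ proportional to $(\gamma-y\cot\omega)_+$, which is nonzero on the event of Lemma~\ref{lem:resid}. The second uses that lemma, \eqref{delta}, and $R^2\ge c\omega m$. The third is the hypothesis. Now apply Theorem~\ref{thm:gordon} conditionally on $y$, with $z=\delta R/2$.
\end{proof}

In \eqref{gain}, negative values of $t$ increase the bound. They are controlled as follows.

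\begin{lemma}\label{lem:neg}
Let $m\ge C_1s\log\frac{en}s$. With probability at least $1-Ce^{-cm}$, for all $\alpha$-anchors, all $\lambda$ with $\frac\alpha2\le\lambda\sqrt k\le\frac{3\alpha}4$, and all $h\in\K$,
\[
\Gamma(h)\le3\|w\|_2-\tfrac\lambda2\woff .
\]
\end{lemma}

\begin{proof}
The vector $G=-B^\top y/\|y\|_2$ is standard Gaussian. With the stated probability, $\|y\|_2\ge\sqrt m/2$ and $\Delta(G)\le\sqrt m/2$. Taking the inner product of \eqref{cone} with $y$ and using \eqref{width},
\[
-t\le\frac{\ip Gw}{\|y\|_2}\le\frac{2\tau}{\sqrt m}\woff+\|w\|_2\le\frac\lambda2\woff+\|w\|_2 .
\]
The last step holds because either $\tau=0$, or $s=k/\alpha^2$ and $m\ge64s\tau^2$. The right side is nonnegative and $0<\eta\le1$, so it also bounds $-\eta t$. Substitute into \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(a)]
Define $\omega$ by $\cot\omega=12/\alpha$, and let $\rho=12\sqrt k/\alpha$ and $\delta=1/6$. We have $\tau\rho=12\tau\sqrt s$, since both sides vanish when $s=n$. We also have $\omega\ge c\alpha$, and hence $R^2\ge c\alpha m$. Thus Lemmas~\ref{lem:cell} and~\ref{lem:neg} apply when $C_1$ is large. We work on the intersection of their events, which does not depend on $\phi$ or $\lambda$.

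Let $h\in\K$ be nonzero. If $t\ge12\|w\|_2/\alpha$, then $t>0$, and \eqref{gain} gives
\[
\Gamma(h)\le-\frac{\alpha t}4+2\|w\|_2\le-\frac{\alpha t}{12}<0 .
\]
Otherwise $w\ne0$, since $w=0$ forces $t\ge0$ in \eqref{cone}. Lemma~\ref{lem:cell} then gives $\lambda\woff>6\|w\|_2$, and Lemma~\ref{lem:neg} gives $\Gamma(h)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Apply Lemma~\ref{lem:cell} with $\omega=\theta$ and $\rho=\sqrt s$. Here $R^2\ge(1+\epsilon)s\tau^2$ and $\tau\to\infty$, so the hypothesis eventually holds with a fixed $\delta=\delta(\epsilon)$. Since $\alpha m\to\infty$, the event of the lemma has probability tending to one. We claim that on this event, for every $\alpha$-anchor,
\begin{equation}\label{nodir}
h\in\K\setminus\{0\}\ \text{ and }\ N(h)\le0\quad\Longrightarrow\quad\ip\phi h<0 .
\end{equation}
If $w=0$, then $t>0$ and the conclusion holds. So suppose that $\|w\|_2=1$, $N(h)\le0$ and $\ip\phi h\ge0$. Then $t\ip\phi{x_0}\le\ip\phi w\le\cos\theta$, and therefore $t\le\cot\theta$. The vector $h'=-x_0\cot\theta+w$ has norm $1/\alpha$ and satisfies $N(h')\le N(h)\le0$. It follows that
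\[
\woff\le-\ip{\sgn x_0}{h'}\le\sqrt k/\alpha=\rho,
\]
which contradicts Lemma~\ref{lem:cell}. This proves \eqref{nodir}.

To produce $\lambda$, consider the closed convex cone $\mathcal P=\{(h,z):h\in\K,\ z\ge N(h)\}$. If both $(h,z)$ and $(-h,-z)$ lie in $\mathcal P$, then $h$ is orthogonal to every $a_i$ and $2\|h_{\Omega^c}\|_1=N(h)+N(-h)\le0$. As $m\ge k$, almost surely this forces $h=0$ and $z=0$. So $\mathcal P$ contains no line and has a compact convex base $\mathcal B$. By \eqref{nodir} and compactness,
\[
\max_{(h,z)\in\mathcal B}\ \min_{0\le r\le1}\ (1-r)\ip\phi h-rz<0 .
\]
By the minimax theorem, a single $r$ makes this expression negative on all of $\mathcal B$. By continuity we may take $0<r<1$. Then $\lambda=r/(1-r)$ gives $\Gamma(h)<0$ for all nonzero $h\in\K$.

Now suppose that $\alpha\to0$ and $\lambda=\frac{2\alpha}{3\sqrt k}$, so that $\lambda\sqrt s=2/3$ and $\eta\ge\alpha/3$. Let $\kappa=(1+\epsilon)^{1/4}$, and let $\mathcal U$ be the finite set of numbers $\kappa^j/4\le100$ with $j=0,1,2,\dots$. For $u\in\mathcal U$, define $\omega$ by $\cot\omega=1/(u\alpha)$. Then
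\[
\frac{F(\omega)}{\sin^2\omega}\sim\frac{2u\alpha}{3\pi},\qquad M\sim\frac{3\pi s\tau^2}{2\alpha},\qquad\text{and so}\qquad R^2\ge(\kappa^4-o(1))\,us\tau^2 .
\]
Thus Lemma~\ref{lem:cell} applies with $\rho=\kappa\sqrt{us}$. With probability tending to one, its conclusion holds for all $u\in\mathcal U$, and so does that of Lemma~\ref{lem:neg}.

Let $h\in\K$ be nonzero. If $w=0$, then $\Gamma(h)<0$ by \eqref{gain}. So take $\|w\|_2=1$ and put $z=\alpha t$. If $z>4$, then \eqref{gain} gives $\Gamma(h)\le1+\alpha-4/3<0$. Otherwise let $u$ be the largest element of $\mathcal U$ with $uz\le1$, so that $\lambda\woff>\frac23\kappa\sqrt u$. If $z<1/100$, then $\kappa u>100$, so $\lambda\woff>6$ and Lemma~\ref{lem:neg} gives $\Gamma(h)<0$. If $1/100\le z\le4$, then $\kappa u>1/z$, and \eqref{gain} gives
\[
\Gamma(h)\le1+\alpha-\frac z3-\frac23\sqrt{\frac\kappa z}\le\alpha-\frac{\sqrt\kappa-1}3 .
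\]
Here we used $\frac z3+\frac2{3\sqrt z}\ge1$, which is the arithmetic--geometric mean inequality, and $z\le4$. The right side is eventually negative.
\end{proof}

For the converse statements we find a feasible direction that increases $\ip\phi x$ without increasing $\|x\|_1$. One such direction defeats every $\lambda$.

\begin{lemma}\label{lem:fail}
Let $2\le k<n$, $0<\delta\le1/5$, $\omega=(1+\delta)\theta$ and $0<\nu<\arccos(k^{-1/2})$. Let $p$ be an integer with $1\le p\le n-k$, and let $b$ be the expected maximum of $\lfloor(n-k)/p\rfloor$ independent copies of $|\mathcal N(0,1)|$. Suppose that
\[
0<\rho\le\min\{\sqrt k\cos(\omega-\nu),\ \delta\alpha\sqrt p\}
\quad\text{and}\quad
(1+2\delta)^5mF(\theta)\le(1-\delta)^2\rho^2b^2 .
\]
There are a $k$-sparse $x_0$ and an $\alpha$-anchor $\phi$, depending only on $n,k,\alpha,\nu$, for which \eqref{spm} fails for all $\lambda$ with probability at least $1-Ce^{-c\delta^2\alpha m}-Ce^{-c\delta^2pb^2}$.
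\end{lemma}

\begin{proof}
Let $\Omega=\{1,\dots,k\}$ and $\xi=\mathbf 1_\Omega/\sqrt k$. Let $x_0$ be the point at angle $\nu$ from $\xi$ on the arc of the unit sphere from $\xi$ to $e_1$. Its entries on $\Omega$ are positive, so $\sgn x_0=\sqrt k\,\xi$. Write $\xi=x_0\cos\nu-\psi\sin\nu$, where $\psi\perp x_0$ is a unit vector supported on $\Omega$. Set
\[
\phi=x_0\sin\theta+\psi\cos\theta,\qquad h_0=-x_0\cos\omega+\psi\sin\omega .
\]
For every $w$ supported on $\Omega^c$ with $\|w\|_1\le\rho$,
\[
\ip\phi{h_0+w}=\sin(\omega-\theta)>0,\qquad
N(h_0+w)=\|w\|_1-\sqrt k\cos(\omega-\nu)\le0 .
\]
It therefore suffices to find such a $w$ with $h_0+w\in\K$. By \eqref{cone}, this means $B'w+z_0\le0$, where $B'$ consists of the columns of $B$ outside $\Omega$ and $z_0=B\psi\sin\omega-y\cos\omega$. Note that $B'$ is independent of $z_0$.

Apply Theorem~\ref{thm:gordon} conditionally on $z_0$, with $S=\{w\in\R^{\Omega^c}:\|w\|_1\le\rho\}$, $U=\{\mu\ge0:\|\mu\|_2\le1\}$ and $\Psi=\ip\mu{z_0}$. Then $\Phi=\min_{w\in S}\|(B'w+z_0)_+\|_2$, and we must show that $\Phi=0$. Letting $z\downarrow0$ in the convex case of the theorem gives $\mathbb P(\Phi>0)\le2\,\mathbb P(\Phi'>0)$.

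To bound $\Phi'$, take $p$ disjoint blocks of $\Omega^c$, each of size $\lfloor(n-k)/p\rfloor$. In each block put $w_j=-(\rho/p)\sgn G_j$ at the index of the largest $|G_j|$, and let all other entries of $w$ vanish. Then $\|w\|_1=\rho$ and $r:=\|w\|_2=\rho/\sqrt p\le\delta\alpha$, and
\[
\Phi'\le\bigl(\|(r\gamma+z_0)_+\|_2+\ip Gw\bigr)_+ .
\]
The quantity $-\ip Gw$ is an $r$-Lipschitz function of $G$ with mean $\rho b$. So it is at least $(1-\delta)\rho b$, except with probability $e^{-\delta^2pb^2/2}$.

The vector $r\gamma+z_0$ has the law of $\sqrt{1+r^2}\,(\gamma\sin\omega'-y\cos\omega')$, where $\cos\omega'=\cos\omega/\sqrt{1+r^2}$. This $\omega'$ is the angle between $-x_0$ and $h_0+w$. Hence $|\omega'-\omega|\le\arctan r\le\delta\theta$, and $\theta\le\omega'\le(1+2\delta)\theta<\pi$. Except with probability $2e^{-c\delta^2\alpha m}$,
\begin{align*}
\|(r\gamma+z_0)_+\|_2^2&\le(1+\delta)(1+r^2)\,mF(\omega')\\
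&\le(1+2\delta)^5mF(\theta)\\
&\le(1-\delta)^2\rho^2b^2 .
\end{align*}
The first line is Lemma~\ref{lem:resid}, the second uses that $F$ increases and $F(u)/u^3$ decreases, and the third is the hypothesis. On these two events, $\Phi'\le0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:order}(b) and~\ref{thm:sharp}(b)]
Deleting constraints preserves failure, so we may take $m$ to be the largest integer allowed. Recall that the expected maximum of $d$ independent copies of $|\mathcal N(0,1)|$ is at least $c\sqrt{\log(ed)}$, and is asymptotic to $\sqrt{2\log d}$ as $d\to\infty$.

For Theorem~\ref{thm:order}(b), apply Lemma~\ref{lem:fail} with $k'=\min\{k,\lfloor n/2\rfloor\}\ge2$ in place of $k$, and with
\[
\delta=\tfrac15,\qquad\nu=\min\{\omega,\pi/5\},\qquad p=\min\{n-k',\lceil k'/\alpha^2\rceil\},\qquad\rho=\alpha\sqrt p/5 .
\]
These choices are admissible, because $\nu<\pi/4$, $\cos(\omega-\nu)\ge\cos\frac{2\pi}5>0.3$ and $\rho\le\sqrt{2k'}/5<0.3\sqrt{k'}$. Moreover $s/3\le p\le2s$ and $n-k'\ge n/2$, so $pb^2\ge cs\log\frac{en}s$. Since $F(\theta)\le C\alpha^3$, the condition on $m$ holds when $c_1$ is small. The probability bound follows because $\alpha m\ge\frac{c_1}2s\log\frac{en}s$.

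For Theorem~\ref{thm:sharp}(b), fix $\delta\in(0,1/5]$ with $(1+2\delta)^5(1-\epsilon)<(1-\delta)^2\cos^2(\pi\delta)$, and take
\[
\nu=(1-\delta)\theta,\qquad p=\lceil s/\delta^2\rceil,\qquad\rho=\sqrt k\cos(\pi\delta).
\]
We have $\omega-\nu\le\pi\delta$ and $\delta\alpha\sqrt p\ge\sqrt k$. Eventually $\nu<\arccos(k^{-1/2})$ and $p\le n-k$, because $k\to\infty$ and $n/s\to\infty$. Finally $b^2\sim\tau^2$ and $mF(\theta)\le(1-\epsilon)k\tau^2$, so Lemma~\ref{lem:fail} applies. Both $\alpha m$ and $pb^2$ tend to infinity.
\end{proof}

We now turn to the screened anchor.

\begin{proof}[Proof of Theorem~\ref{thm:screen}]
Let $g=\ip{a_2}{x_0}$, $g'=\ip{a_1}{x_0}$ and $\sigma=\sgn(|g|-|g'|)$. By symmetry, $\E\sigma=\E\sigma g=0$ and $\E\sigma g^2=\frac12\E|g^2-g'^2|=2/\pi$. The component of $a_2$ orthogonal to $x_0$ is independent of $(g,g')$, so $\E Y=x_0x_0^\top$. Put $W=Y-x_0x_0^\top$. For fixed unit vectors $u,u'$, the quantity $\ip u{Wu'}$ is an average of $m'$ independent centered variables with bounded subexponential norm. Bernstein's inequality gives
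\begin{equation}\label{bern}
\mathbb P(|\ip u{Wu'}|>z)\le2e^{-cz^2m}\qquad(0<z\le1).
\end{equation}
Take a $1/4$-net of the unit sphere on each set of $q$ coordinates. Together these nets have at most $\binom nq9^q\le\exp(Cs\log\frac{en}s)$ points. By \eqref{bern} and a union bound, with probability at least $1-Ce^{-cm}$,
\begin{equation}\label{unif}
\|W_{II}\|_{\rm op}\le\tfrac1{20}\quad\text{and}\quad\|(W\phi)_I\|_2\le\tfrac1{20}\qquad\text{for all }|I|\le q .
\end{equation}

We claim that $\|(x_0)_{J^c}\|_2\le1/10$. This is trivial if $q=n$. Otherwise $s=k/\alpha^2$ and $\alpha^2m\ge C_1k$. Then \eqref{bern}, applied over a net of the unit sphere on $\Omega$, gives $\|(W\phi)_\Omega\|_2\le\alpha/20$ with probability at least $1-Ce^{-c\alpha^2m}$. The set $J\setminus\Omega$ has at least $s$ elements, and $Y\phi=W\phi$ on it. By \eqref{unif}, some selected entry of $Y\phi$ therefore has magnitude at most $1/(20\sqrt s)$, and so does every unselected entry. Hence
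\[
\alpha\|(x_0)_{J^c}\|_2\le\|(Y\phi)_{\Omega\setminus J}\|_2+\|(W\phi)_\Omega\|_2\le\frac{\sqrt k}{20\sqrt s}+\frac\alpha{20}=\frac\alpha{10},
\]
which proves the claim.

Compare the Rayleigh quotients of $Y_{JJ}$ at $\hat\phi$ and at $(x_0)_J$. By \eqref{unif},
\[
\ip{\hat\phi}{x_0}^2\ge\|(x_0)_J\|_2^2-\tfrac1{10}\ge0.89 .
\]
So $\hat\phi$ is a $0.9$-anchor for $x_0$ or for $-x_0$. Apply Theorem~\ref{thm:order}(a) to both signals with correlation $0.9$. This is allowed because that theorem holds for all anchors at once, because $\frac12\in[0.45,0.675]$, and because $s\log\frac{en}s\ge k\log\frac{en}k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let $u$ be the restriction of $x_0$ to its $\ell$ largest entries in magnitude, so that $\|u\|_2^2\ge\ell/k$. Round $\ell u/\|u\|_\infty$ to the nearest integer vector. The rounding error has norm at most $\sqrt\ell/2$, while the vector being rounded has norm at least $\ell$. So the angle changes by at most $\pi/6$. After normalization we obtain an $\alpha$-anchor with $\alpha^2=\frac{3\ell}{4k}$, for which $s_\ell\le s\le\frac43s_\ell$.

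Run the method of Theorem~\ref{thm:screen}, with this $\alpha$, from the normalization of each nonzero $\ell$-sparse integer vector with entries in $[-\ell,\ell]$. There are $n^{O(\ell)}$ of them. With the stated probability one run returns $\pm x_0$. Output any $k$-sparse result $x$ that satisfies $|\ip{a_i}x|=y_i$ for all $i$. Since $m\ge4k$, one of the $2k$-sparse vectors $x\pm x_0$ is orthogonal to at least $2k$ of the $a_i$. Almost surely every square submatrix of the measurement matrix is invertible, so that vector is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg}]
Let $\mathcal F$ be generated by $(y_i,a_{i1})_{i\le m}$. These variables have the same law under $P$ and $Q$, and under $P$ they are independent of $v$. Let $H_d$ be the orthonormal Hermite polynomials. For a multi-index $\beta=(\beta_{ij})_{i\le m,\,j\ge2}$, put $H_\beta=\prod H_{\beta_{ij}}(a_{ij})$. Expand $f=\sum_{|\beta|\le D}f_\beta H_\beta$ with $\mathcal F$-measurable coefficients, and put $K_\beta=\E_P[H_\beta\mid\mathcal F]$. Under $Q$, the $H_\beta$ are orthonormal and independent of $\mathcal F$. So Cauchy--Schwarz gives
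\[
(\E_Pf-\E_Qf)^2\le\Sigma\cdot\Var_Qf,\qquad\Sigma=\sum_{1\le|\beta|\le D}\E K_\beta^2 .
\]

Let $g_i=\ip{a_i}v$ and $\zeta_d=\E\bigl(\E[H_d(g_1)\mid y_1,a_{11}]\bigr)^2$. Then $\zeta_0=1$, and $\zeta_d\le1$ by Jensen's inequality. Given $a_{11}$, the variable $\ip{a_1}{x_0}$ is normal with mean $\alpha a_{11}$ and variance $1-\alpha^2$. Therefore
\[
\sqrt{1-\alpha^2}\;\E[g_1\mid y_1,a_{11}]=y_1\tanh\Bigl(\frac{\alpha a_{11}y_1}{1-\alpha^2}\Bigr)-\alpha a_{11},
\]
and $|\tanh z|\le|z|$ gives $\zeta_1\le C\alpha^2$.

Let $\beta_i$ be the $i$th row of $\beta$ and let $d_i=|\beta_i|$. The addition formula for Hermite polynomials gives
\[
\E_P[H_\beta\mid v,(g_i,a_{i1})_{i\le m}]=\prod_i\sqrt{d_i!/\beta_i!}\;v^{\beta_i}H_{d_i}(g_i).
\]
Hence, with $v'$ an independent copy of $v$,
\[
\E K_\beta^2=\E\prod_i\frac{d_i!}{\beta_i!}\,v^{\beta_i}(v')^{\beta_i}\zeta_{d_i}.
\]
Let $\Lambda(z)=(\sum_d\zeta_dz^d)^m$, and let $\Lambda_D$ be its Taylor polynomial of degree $D$. Summing over $\beta$ with the multinomial theorem yields $\Sigma=\E\Lambda_D(\ip v{v'})-1$.

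All coefficients of $\Lambda$ are nonnegative. For $0\le z\le z_1:=4\alpha^2<1/2$ we have $\Lambda(z)\le e^{m(\zeta_1z+2z^2)}\le e^{Cm\alpha^2z}$. For $z>z_1$ we have $\Lambda_D(z)\le(z/z_1)^D\Lambda(z_1)$. Thus, for all $z\ge0$,
\[
\Lambda_D(z)\le\exp\Bigl(\frac{Dz}{4\alpha^2}+Cm\alpha^2z\Bigr).
\]
In particular $\Lambda_D(4j/k)\le e^{jL/2}$ for all $j\ge0$, provided that $c_1$ is small.

Let $T$ be the size of the intersection of the supports of $v$ and $v'$. Then $|\ip v{v'}|\le4T/k$ and $\mathbb P(T=j)\le\binom kj(k/n)^j\le e^{-jL}/j!$. The event $T=0$ contributes nothing to $\Sigma$, so
\[
\Sigma\le\sum_{j\ge1}\frac{e^{-jL/2}}{j!}=e^{k/\sqrt n}-1 .\qedhere
\]
\end{proof}

\end{document}
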